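\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cB}{\overline{\mathbb B}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}
\title[Balls that are maximal domains of holomorphy]{Embeddings of the unit ball that are maximal domains of holomorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any connected complex manifold of dimension $n\geq 2$. We prove that for a generic holomorphic embedding $f:\B^n\to X$ the image is a proper subdomain, and every holomorphic or meromorphic function on any strictly larger domain extends to all of $X$. As a consequence, no compact family of univalent maps of the ball generates all univalent maps, or even all bounded ones, by composition with entire injective maps.
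\end{abstract}

\maketitle

\section{Introduction}

Let $\B=\B^n$ be the unit ball of $\C^n$, and let $\mathcal S$ be the class of injective holomorphic maps $f:\B\to\C^n$ normalized by $f(0)=0$, $f'(0)=\id$. A Loewner chain consists of maps $f_t\in e^t\mathcal S$, $t\geq 0$, whose images increase with $t$. The initial maps of Loewner chains form a class $\mathcal S^1$, and those of chains with $(e^{-t}f_t)$ normal form a class $\mathcal S^0$. For $n=1$ these classes are equal, and their compactness underlies the classical theory of univalent functions.

For $n\geq 2$ compactness is destroyed by composition with the set $\mathcal I(\C^n)$ of entire injective maps. One had hoped that this is the only thing that goes wrong. The hope rested on the facts that $\mathcal S^0$ is compact and that
\begin{equation}\label{split}
\mathcal S^1=\mathcal I(\C^n)\circ\mathcal S^0,
\end{equation}
and it took the form of the conjecture $\mathcal S=\mathcal S^1$; see \cite{ABW,BGHK,Fiacchi}. Forn\ae ss and Wold \cite{FW} disproved this conjecture for $n=3$, with an embedded ball that fails to be Runge in every larger domain. Their map is uniformly close to the identity, so it lies in a compact family itself, and the underlying question remains: is $\mathcal S\subset\mathcal I(\C^n)\circ\mathcal K$ for \emph{some} compact $\mathcal K\subset\mathcal S$? Behind this lies a geometric question. Loewner's method lets the image of a map grow through pseudoconvex domains. If we drop the Runge condition, and do not ask that the larger domains be balls, can an embedded ball always grow at all?

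We show that typically it cannot, in any manifold. For a connected complex manifold $X$ of dimension $n$, let $\mathcal E(X)$ be the space of injective holomorphic maps $\B\to X$ with the compact-open topology. It is a Baire space, and a property is called generic if it holds on a dense $G_\delta$ subset.

\begin{theorem}\label{main}
Let $X$ be a connected complex manifold of dimension $n\geq2$. For a generic $f\in\mathcal E(X)$ the image $f(\B)$ is a dense proper subdomain of $X$, and every domain $G$ with $f(\B)\subsetneq G\subset X$ has the following properties:
\begin{itemize}
\item[(i)] each holomorphic function on $G$ extends holomorphically to $X$, and each meromorphic function on $G$ extends meromorphically to $X$;
\item[(ii)] if $G$ is locally pseudoconvex, then $G=X$.
\end{itemize}
\end{theorem}

So $f(\B)$ is a Stein domain, but adding an arbitrarily small neighbourhood of any one boundary point produces a Hartogs phenomenon that reaches the whole manifold. In particular $X\setminus f(\B)$ is a minimal pseudoconcave set. Nothing is assumed about $X$: it may be Stein, compact, or neither.

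For $X=\C^n$ the conclusion is invariant under affine maps, so it also holds for a generic $f\in\mathcal S$. The image of such a map lies in no larger ball, in no Fatou--Bieberbach domain, and in no larger domain of holomorphy except $\C^n$. In particular $\mathcal S^1$ is meagre in $\mathcal S$ for all $n\geq2$. Taking for $X$ a large ball instead, we answer the compactness question.

\begin{theorem}\label{nosplit}
Let $n\geq 2$. For every compact set $\mathcal K\subset\mathcal S$ there is a bounded map in $\mathcal S$ which does not belong to $\mathcal I(\C^n)\circ\mathcal K$.
\end{theorem}

In contrast, a single compact family does suffice for the bounded maps with Runge image (Proposition \ref{runge}). Unlike the map in \cite{FW}, our maps do not extend to homeomorphisms of the closed ball. We also do not address whether $\mathcal S^1$ is dense in $\mathcal S$; see \cite{Fiacchi} for that problem.

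\section{Preliminaries}

From now on $n\geq2$. We give $X$ a Riemannian distance. Points of $\C^n$ are written $(z,w)\in\C\times\C^{n-1}$, and $D(a,r)$, $B(b,\rho)$ denote open discs and balls. A \emph{coordinate ball} is an open subset of $X$ identified biholomorphically with $\B$. A \emph{cell} is a set $f(\cB)$, where $f$ is a holomorphic embedding into $X$ of a neighbourhood of $\cB$; we then say that $f$ embeds $\cB$. The complement of finitely many disjoint cells is connected.

The space $\mathcal E(X)$ is a $G_\delta$ in the completely metrizable space of holomorphic maps $\B\to X$, since being an injective immersion on $r\cB$ is an open condition. The maps that embed $\cB$ are dense in it, by dilation. We will use the standard fact that for $f\in\mathcal E(X)$ and $r<r'<1$,
\begin{equation}\label{stable}
f(r\cB)\subset g(r'\B)\quad\text{for all $g$ close to $f$.}
\end{equation}

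A \emph{Riemann domain} over $X$ is a Hausdorff complex manifold $Z$ with a local biholomorphism $\pi:Z\to X$. We call it \emph{pseudoconvex} if the components of $\pi^{-1}(U)$ are Stein for every coordinate ball $U$. By Oka's theorem this means that $-\log d_Z$ is plurisubharmonic on $\pi^{-1}(U)$, where $d_Z(p)$ is the radius of the largest schlicht ball in $\pi^{-1}(U)$ centred at $p$. Locally pseudoconvex open subsets of $X$ are examples. By the theorems of Hartogs and Levi, so is the domain of existence over $X$ of a holomorphic or meromorphic function. For these facts see \cite{JP}.

Below, a \emph{section} always means a continuous, hence holomorphic, section of a pseudoconvex Riemann domain over $X$. Sections occurring in the same statement take values in the same Riemann domain. We use two properties.
\begin{itemize}
\item[(S1)] Two sections which agree at one point of a connected set agree on that set.
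\item[(S2)] If $E$ is a cell, then a section defined near $bE$ agrees near $bE$ with a section defined near $E$.
\end{itemize}
The second is Hartogs' extension theorem for maps into a Stein manifold, applied in a coordinate ball containing $E$.

Forn\ae ss and Stout \cite{FS77} showed that every connected complex manifold contains a dense polydisc, by joining polydiscs along arcs. Joining balls leads to the dumbbell considered in \cite{FS82,DFW}, and it is shown in \cite[Lemma 6.2]{charts} that finitely many disjoint cells always lie in a single cell. We need a variant that also controls the parametrization and the arc. The method is that of these papers, and we include a proof for completeness.

\begin{lemma}\label{join}
Let $E=f(\cB)$ and $F=g(\cB)$ be disjoint cells, let $\gamma$ be a path from $E$ to $F$ which meets them only at its endpoints, and let $V$ be a neighbourhood of $E\cup\gamma\cup F$. Then there is an embedding $h$ of $\cB$ into $V$ such that
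\begin{itemize}
\item[(i)] $h$ is as close as we wish to $f$ on a given compact subset of $\B$,
\item[(ii)] $E\cup F\subset h(\B)$, and
\item[(iii)] $h(\B)$ contains a path with the same endpoints as $\gamma$ which is uniformly as close as we wish to $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis, and put
$$
P=\overline D(0,1)\cup[1,2]\cup\overline D(3,1),\qquad
\Sigma=\cB\cup[1,2]e_1\cup(\cB+3e_1).
$$
We first enclose $\Sigma$ in balls. For large $k$ the $1/k$-neighbourhood $P_k$ of $P$ is simply connected. Let $\varphi_k:D(0,1)\to P_k$ be the Riemann map with $\varphi_k(0)=0$ and $\varphi_k'(0)>0$. Its Roper--Suffridge extension \cite{RS},
$$
\Phi_k(z,w)=\bigl(\varphi_k(z),\textstyle\sqrt{\varphi_k'(z)}\,w\bigr),
$$
maps $\B$ biholomorphically onto $\{(z,w):z\in P_k,\ |w|^2<R_k(z)\}$, where $R_k$ is the conformal radius of $P_k$. By the Carath\'eodory kernel theorem $\Phi_k\to\id$ on $\B$. On $P$ the functions $R_k$ decrease strictly. Their limit is $1-|z|^2$ and $1-|z-3|^2$ on the two open discs, by the kernel theorem, and $0$ on $bP$, by the Koebe $1/4$-theorem. Hence $\Sigma\subset\Phi_k(\B)$. Moreover, the compact sets $\{z\in\overline P_{k+1},\ |w|^2\leq R_k(z)\}$ contain $\Phi_{k+1}(\B)$ and decrease to $\Sigma$. So any neighbourhood of $\Sigma$ contains $\Phi_k(\B)$ for large $k$.

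Next we map a neighbourhood of $\Sigma$ into $X$. Push $\gamma$ radially away from the two cells and put it in general position. After this small change we may assume that, for a small $t>0$, it is a smooth embedded arc which meets $f((1+2t)\cB)$ and $g((1+2t)\cB)$ in radial segments. After unitary changes of variables in $f$ and $g$, to be undone at the end, we obtain an injective map $\psi:\Sigma\to V$. It equals $f((1+t)x)$ near the first ball and $g((1+t)(x-3e_1))$ near the second, and it parametrizes the rest of $\gamma$ regularly on the segment. The stabilizer of a vector in $GL_n(\C)$ is connected. Hence there is a continuous family of complex isomorphisms $L_x:\C^n\to T_{\psi(x)}X$, $x\in\Sigma$, which equals $d\psi$ near the balls and satisfies $Le_1=\partial\psi/\partial(\mathrm{Re}\,z)$ on the segment.

A ball with a radial segment attached is polynomially convex. It follows from \cite[Theorem 3.1]{Forstneric} that $\psi(\Sigma)$ has a Stein neighbourhood. (That theorem gives a Stein neighbourhood of a compact set $K\cup M$, where $K$ is holomorphically convex and $M$ is a totally real submanifold disjoint from $K$, provided that $K$ has a holomorphically convex compact relative neighbourhood in $K\cup M$.) Embed the Stein neighbourhood properly in some $\C^N$, with a holomorphic neighbourhood retraction $\varrho$ onto it.

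By the Oka--Weil theorem there is a polynomial map $q$ such that $\psi-q$ is $\mathcal C^1$-small on two fixed balls slightly larger than those of $\Sigma$. The functions $b_i(z)=(L-dq)_{(z,0)}e_i$ are continuous on the union of $P$ with the two corresponding discs, and they are holomorphic and small on these discs. Approximate them on this union by polynomials $A_i$, using Mergelyan's theorem, and set
$$
p(z,w)=q(z,w)+(\psi-q)(0)+\int_0^zA_1(\zeta)\,d\zeta+\sum_{i=2}^nw_{i-1}A_i(z).
$$
Since $\int_0^zb_1=(\psi-q)(z,0)-(\psi-q)(0)$ on $P$, the pair $(p,dp)$ is uniformly close to $(\psi,L)$ on $\Sigma$. Composing with $\varrho$, we get holomorphic maps $\psi_j$ from neighbourhoods of $\Sigma$ to $X$ with $\psi_j\to\psi$ and $d\psi_j\to L$ uniformly on $\Sigma$.

For large $j$ the map $\psi_j$ is injective on $\Sigma$. Otherwise $\psi_j(x_j)=\psi_j(y_j)$ along a subsequence, with $x_j\neq y_j$ both tending to a point $x$. Any two points of $\Sigma$ are joined in $\Sigma$ by a path of length comparable to their distance. Integration along these paths gives $L_x(x_j-y_j)=o(|x_j-y_j|)$, which is absurd. Being also an immersion, $\psi_j$ is injective near $\Sigma$. For large $j$ we have $E\cup F\subset\psi_j(\Sigma)\subset V$, by \eqref{stable}, and $\psi_j(\Sigma)$ contains a path as in (iii). Take $h(x)=\psi_j(\Phi_k(rx))$ with $j$ large, then $k$ large, and then $r<1$ close to $1$.
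\end{proof}

Our approach to Theorem \ref{main} is to put into the embedded ball a large number of thin ellipsoids which pass analytic continuation on from one small box to the next. The mechanism is Hartogs' subharmonicity of the radius of continuation. For $a\in\C$, $c\in\C^{n-1}$ and $r,\epsilon>0$ we call
$$
N(a,r,c,\epsilon)=\Bigl\{(z,w):\frac{|z-a|^2}{16r^2}+\frac{|w-c|^2}{\epsilon^2}\leq1\Bigr\}
$$
a \emph{needle}. The next lemma takes place in a coordinate ball.

\begin{lemma}\label{needle}
Given $r,\rho,M>0$, the following holds for all small $\epsilon>0$. Let $\Lambda\subset B(b,3\rho/2)$ be a set such that the balls $B(c,M\epsilon)$, $c\in\Lambda$, cover $B(b,\rho)$. Let $\tau$ be a section over $Q=D(a,r)\times B(b,2\rho)$. Suppose that for each $c\in\Lambda$ there is a section $s_c$ near $N(a,r,c,\epsilon)$ with $s_c(a,c)=\tau(a,c)$. Then there is a section over $D(a,2r)\times B(b,\rho)$ which agrees with $\tau$ where both are defined.
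\end{lemma}

\begin{proof}
The function $u(z)=-\log d_Z(s_c(z,c))$ is subharmonic on $D(a,4r)$. If $|z-a|\leq3r$ and $\epsilon\leq 4r$, the ball of radius $\epsilon/4$ about $(z,c)$ lies in the needle, so $u(z)\leq-\log(\epsilon/4)$. If $|z-a|\leq r/2$, then $s_c(z,c)=\tau(z,c)$, and the ball of radius $\mu=\min(r,\rho)/2$ about $(z,c)$ lies in $Q$, so $u(z)\leq-\log\mu$. The three circles theorem gives
$$
d_Z(s_c(z,c))\geq\mu^{1-\theta}(\epsilon/4)^\theta\quad\text{for }|z-a|\leq2r,\qquad\theta=\frac{\log4}{\log6}<1.
$$
For small $\epsilon$ the right side exceeds $M\epsilon$, and $M\epsilon<\rho/2$. The schlicht balls centred at the points $s_c(z,c)$ then define a section $\sigma_c$ over $D(a,2r)\times B(c,M\epsilon)$. By (S1) it equals $\tau$ on $D(a,r)\times B(c,M\epsilon)$. By (S1) again, any two of the $\sigma_c$ agree where both are defined.
\end{proof}

\section{Forcing analytic continuation}

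\begin{prop}\label{force}
Let $X$ be connected, let $O\subset X$ be a domain, let $Y\subset X$ be compact, and let $x_0\in O\cap Y$. Then there are finitely many pairwise disjoint cells $E_1,\dots,E_m$ in $X$ with the following property. For every section $s$ over an open set containing $O\cup E_1\cup\dots\cup E_m$, there is a section $\sigma$ over a neighbourhood of $Y$ with $\sigma(x_0)=s(x_0)$.
\end{prop}

Two things have to be arranged. The cells must be disjoint, although dense families of needles in different directions meet when $n=2$. We will therefore lead the continuation around the needles already in place, and fill in the holes by (S2). Also, the continuation must arrive at each needle on the sheet on which $s$ lies, and it must be single valued. This is achieved by adding paths. We begin with the bookkeeping.

A \emph{chain} is a sequence $C=(W_0,\dots,W_l)$ of domains in $X$ such that $W_0=O$ and each $W_{i-1}\cap W_i$ is nonempty and connected. It is \emph{closed} if $W_l=O$. A path \emph{follows} $C$ if it is a concatenation of paths in $W_0,\dots,W_l$, in this order. This property is stable under uniformly small changes of the path. A section $s$ defined on $O$ \emph{continues along} $C$ if there are sections $\tau_i$ over $W_i$ with $\tau_0=s|_O$ and $\tau_{i-1}=\tau_i$ on $W_{i-1}\cap W_i$. We then write $s_C=\tau_l$. If $s$ continues along $C$, and $\gamma$ is a path in the domain of $s$ which follows $C$, then (S1) gives
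\begin{equation}\label{lift}
s(\gamma(1))=s_C(\gamma(1)).
\end{equation}

Small cells never block a given chain:
\begin{itemize}
\item[(D)] For every chain $C$ there is a $\delta>0$ such that any finite disjoint family of cells of diameter less than $\delta$ is avoided by some path following $C$.
\end{itemize}
To see this, fix a path following $C$ and enlarge the cells slightly, keeping them disjoint. If an endpoint of one of the pieces of the path lies in an enlarged cell, move it to the boundary of that cell. In each piece, replace the part between its first and last point in an enlarged cell by a path on the boundary of that cell. Each piece stays within distance $2\delta$ of its old trace.

\begin{definition}
A \emph{pattern} consists of finitely many pairwise disjoint cells, a chain $C_E$ for each of these cells $E$, and finitely many closed chains, subject to two conditions:
\begin{itemize}
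\item[(a)] each of the closed chains is followed by a path which avoids all the cells;
\item[(b)] each $C_E$ is followed by a path which ends on $E$ and otherwise avoids all the cells.
\end{itemize}
An open set \emph{carries} the pattern if it contains $O$, the cells, a path following each of the closed chains, and for each $E$ a path which follows $C_E$ and ends in $E$. The pattern \emph{forces} a chain $C$ if every section over an open set carrying the pattern continues along $C$.
\end{definition}

A pattern still forces $C$ after it is enlarged by further cells and chains.

The closed chains serve to glue continuations. Let $C^1,\dots,C^p$ be chains whose last sets $W^1,\dots,W^p$ cover a compact set $T$. Choose compact sets $T_i\subset W^i$ whose interiors cover $T$; we may put a prescribed point of $W^1$ in the interior of $T_1$. Cover each $T_i\cap T_j$ by finitely many coordinate balls $\beta\subset W^i\cap W^j$. For each such $\beta$ form the closed chain consisting of $C^i$, then $\beta$, and then $C^j$ in reverse order. We call these closed chains the \emph{links} of $C^1,\dots,C^p$.
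\begin{itemize}
\item[(L)] Suppose that a pattern forces $C^1,\dots,C^p$ and contains their links. Then for every section $s$ over an open set carrying it, the restrictions of the $s_{C^i}$ to the interiors of the $T_i$ define a single section near $T$.
\end{itemize}
Indeed, cut a path following a link at the point where it passes from $W^i$ to $\beta$, and apply \eqref{lift} to the first part and to the reversed second part. We find that $s_{C^i}=s=s_{C^j}$ at this point, so $s_{C^i}=s_{C^j}$ on $\beta$.

Fix a locally finite cover of $X$ by coordinate balls $U_\alpha$, each relatively compact in a larger chart to which its coordinates extend. A \emph{$\delta$-cell} is a cell of diameter less than $\delta$ which is a complex affine image of $\cB$ in some $U_\alpha$. A \emph{$\delta$-pattern} is a pattern whose cells are $\delta$-cells. We say that a chain $C$ is \emph{good} if, for all sufficiently small $\delta$, every $\delta$-pattern can be enlarged to a $\delta$-pattern which forces $C$. The chain $(O)$ is trivially good.

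\begin{lemma}\label{good}
Every point of $X$ lies in the last set of a good chain.
\end{lemma}

\begin{proof}
Let $C$ be a good chain with last set $W$, let $x\in W\cap U_\alpha$, and let $y\in U_\alpha$. Since $X$ is connected, it suffices to show that $y$ lies in the last set of a good chain. We work in the coordinates of $U_\alpha$, rotated so that $w$ is constant on the segment $[x,y]$. Let $V_t$ be the open $t$-neighbourhood of this segment. Choose $\eta>0$ with $\overline V_{5\eta}\subset U_\alpha$ and $B(x,5\eta)\subset W$. We will show that
$$
C'=(C,B(x,\eta),V_\eta)
$$
is good.

Let $\delta$ be small enough for the goodness of $C$, and for (D) applied to $(C,B(x,\eta))$. We also require that each $\delta$-cell meeting $\overline V_{5\eta}$ lies in $U_\alpha$, and that in our coordinates it has diameter less than $\eta$ and is polynomially convex. The last requirement holds for small $\delta$ for the following reason. Only finitely many charts are involved. In its own chart the cell is convex, so it is holomorphically convex in a small round ball containing it. A sufficiently small round ball is convex, hence Runge, in our coordinates as well.

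Now take any $\delta$-pattern. After enlarging it we may assume that it forces $C$. We call its cells \emph{old}. Dilate each old cell $E$ meeting $\overline V_{5\eta}$ slightly to a cell $E^+$, so that the $E^+$ are still disjoint and of diameter less than $\eta$. Put
$$
T=\overline V_{2\eta}\setminus\bigcup\operatorname{int}E^+.
$$

\emph{Step 1: boxes.} Let $t=(a,b)\in T$. The complex line $\{w=b\}$ contains a segment in $\overline V_{2\eta}$ from $t$ to a point of $\overline B(x,2\eta)$. The old cells meeting $\overline V_{5\eta}$ cut this line in disjoint polynomially convex compact sets of diameter less than $\eta$. These sets are therefore covered by the interiors of finitely many disjoint closed Jordan domains in the line, which have diameter less than $\eta$ and do not contain $t$. Follow the segment from $t$, going around these Jordan domains along their boundaries. If the segment ends inside one of them, stop on its boundary. This gives a path in $V_{3\eta}\cap\{w=b\}$ which avoids the old cells and joins $t$ to a point of $B(x,3\eta)$.

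Choose small $r,\rho>0$, and then points $(a_0,b),\dots,(a_k,b)=t$ on this path with $(a_0,b)\in B(x,3\eta)$ and $|a_i-a_{i-1}|<r$. Put
$$
H_i=\overline D(a_i,5r)\times\overline B(b,\rho),\qquad
Q_i=D(a_i,2r)\times B(b,\rho_i),\qquad\rho_i=2^{-i}\rho.
$$
We take $r$ and $\rho$ so small that the $H_i$ lie in $V_{4\eta}$, miss the old cells and have diameter less than $\delta$ in $X$, and that $Q_0\subset B(x,4\eta)$. Note that
\begin{equation}\label{trigger}
D(a_i,r)\times B(b,2\rho_i)\subset Q_{i-1},\qquad 1\leq i\leq k.
\end{equation}
We obtain chains $C_{t,i}=(C,B(x,5\eta),Q_0,\dots,Q_i)$ for $0\leq i\leq k$. The last set of $C_t=C_{t,k}$ contains $t$.

The ball $B(x,\eta)$ is connected and has diameter $2\eta$, so it contains a point $t_1\in T$. For this point we take $k=0$. Choose $t_2,\dots,t_p\in T$ so that the last sets of $C_{t_1},\dots,C_{t_p}$ cover $T$, and form the links of these chains with $t_1$ as the prescribed point. From now on $t$ ranges over $t_1,\dots,t_p$.

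Each $C_{t,i}$ is followed by a path which avoids the old cells and ends at any given point of $Q_i$. Indeed, (D) takes us along $C$ to a point of $B(x,\eta)$. From there we go straight to the centre of $Q_0$, with detours around the old cells as in (D), and these stay in $B(x,5\eta)$. After that we move inside the boxes. It follows that each link is also followed by a path avoiding the old cells.

\emph{Step 2: needles.} Number the pairs $(t,i)$ with $i\geq1$ by $\nu=1,\dots,m$. For $\epsilon>0$ let $\Lambda_\nu\subset\C^{n-1}$ be the set of points $3\epsilon\lambda$ with $\lambda\in\mathbb Z^{2n-2}$ and $\lambda_1\equiv\nu\pmod m$. Every point of $\C^{n-1}$ has distance less than $M\epsilon$ from $\Lambda_\nu$, where $M=3(m+2n)$ does not depend on $\epsilon$. To the pair $(t,i)$ with number $\nu$ we assign the needles
$$
N(a_i,r,c,\epsilon),\qquad c\in\Lambda_\nu\cap B(b,3\rho_i/2),
$$
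and to each of these needles we assign the chain $C_{t,i-1}$. The needle lies in the cylinder $D(a_i,5r)\times B(c,3\epsilon/2)$, which lies in $H_i$ when $\epsilon$ is small. Each lattice point $c$ is used at most once, so all these cylinders are pairwise disjoint. Thus the needles are $\delta$-cells, disjoint from each other and from the old cells. Add to the pattern the needles, their chains, and the links.

\emph{Step 3: for small $\epsilon$ the result is a pattern.} Any path can be moved off the needles. First perturb it so that it misses the central discs $\overline D(a_i,9r/2)\times\{c\}$. Then, in each cylinder, apply the map
$$
(z,w)\mapsto\Bigl(z,\ c+(w-c)\max\Bigl\{1,\frac{5\epsilon\chi(z)}{4|w-c|}\Bigr\}\Bigr),
$$
where $0\leq\chi\leq1$ is continuous, equals $1$ on $\overline D(a_i,4r)$, and has support in $D(a_i,9r/2)$. This changes the path only inside the cylinders, and by less than $2\epsilon$. Apply this to paths which verify (a) and (b) for the old pattern, and to the paths following the links. These finitely many paths are chosen before $\epsilon$, so they still follow their chains when $\epsilon$ is small.

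It remains to verify (b) for a needle $N(a_i,r,c,\epsilon)$. Take a path, chosen before $\epsilon$, which follows $C_{t,i-1}$, avoids the old cells and ends at $(a_i,b)$. Continue it along a straight segment to $(a_i,c+\frac54\epsilon e)$, where $e$ is a unit vector. Move the result off the needles, keeping this endpoint fixed, and finish along the segment to $(a_i,c+\epsilon e)$. By \eqref{trigger}, the added part stays in $Q_{i-1}$ for all small $\epsilon$, uniformly in $c$. This proves (b).

\emph{Step 4: for small $\epsilon$ the new pattern forces $C'$.} Let $s$ be a section over an open set carrying it. Then $s$ continues along $C$, hence along $C_{t,0}$ by restriction. Suppose that $s$ continues along $C_{t,i-1}$ to a section $\tau$ over $Q_{i-1}$, and let $N$ be a needle assigned to $(t,i)$. By \eqref{lift}, $s=\tau$ at some point of the convex set $N\cap Q_{i-1}$. Hence $s=\tau$ on all of this set, and in particular at the centre of $N$. By \eqref{trigger} and Lemma \ref{needle}, $s$ continues along $C_{t,i}$. So all the chains $C_t$ are forced.

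By (L) we get a section $\sigma$ near $T$ with $\sigma(t_1)=s_C(t_1)$. If $E^+$ meets $V_\eta$, then $bE^+\subset T$, and (S2) extends $\sigma$ from a neighbourhood of $bE^+$ over $E^+$. Using these extensions on the cells $E^+$, and $\sigma$ elsewhere, we obtain a section over $V_\eta$. It agrees with $s_C$ at $t_1$, hence on $B(x,\eta)$. Thus $s$ continues along $C'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{force}]
By Lemma \ref{good} there are good chains $C^1=(O)$, $C^2,\dots,C^p$ whose last sets cover $Y$. Form their links, with $x_0$ as the prescribed point. Let $\delta$ be small. Starting from the empty pattern and enlarging it $p$ times, we get a $\delta$-pattern which forces all the $C^i$. By (D) it remains a pattern when we add the links. By (L), every section over an open set carrying this pattern gives a section $\sigma$ as required.

It remains to replace the pattern by cells. Choose paths as in (a) and (b). Since $X$ has real dimension at least $4$, we may assume that they are pairwise disjoint, and that each endpoint not lying on a cell is a smooth end to which the path does not return. These free endpoints lie in $O$. Centre a tiny closed ball in $O$ at each of them, and shorten the paths so that they end on these balls. Each path now joins two cells, and the resulting configurations of two cells and a path are pairwise disjoint. Apply Lemma \ref{join} to each configuration, in pairwise disjoint neighbourhoods. We obtain disjoint cells $E_1,\dots,E_m$. By parts (ii) and (iii) of that lemma, every open set containing $O$ and these cells carries the pattern.
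\end{proof}

\section{Proof of Theorem \ref{main}}

Exhaust $X$ by an increasing sequence of relatively compact domains $X_j$. For a domain $O\subset X$ and $j\in\mathbb N$, let $\mathcal U(O,j)$ be the set of $f\in\mathcal E(X)$ for which there is an $r<1$ such that one of the following holds:
\begin{itemize}
\item[(A)] $O\subset f(r\cB)$;
\item[(B)] for every section $s$ over an open set containing $O\cup f(r\cB)$, there is a section over a domain containing $X_j$ which agrees with $s$ at some point of $O$.
\end{itemize}
By \eqref{stable} the set $\mathcal U(O,j)$ is open. We claim that it is dense.

It suffices to approximate a map $f$ which embeds $\cB$. If $O\subset f(\cB)$, then $x\mapsto f((1+t)x)$ satisfies (A) for small $t>0$. Otherwise pick $x_0\in O\setminus f(\cB)$. Choose $t>0$ so that $E=f((1+t)\cB)$ is a cell not containing $x_0$, and choose $k\geq j$ with $E\cup\{x_0\}\subset X_k$. Apply Proposition \ref{force} to the connected manifold $X\setminus f(\cB)$, a small ball about $x_0$ in $O$, and the compact set $Y=\overline X_k\setminus\operatorname{int}E$. This gives cells $E_1,\dots,E_m$, disjoint from each other and from $f(\cB)$.

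Join $f(\cB)$ to $E_1$ by Lemma \ref{join}, staying away from the other cells. Then join the resulting cell to $E_2$, and so on. We obtain $h\in\mathcal E(X)$, as close to $f$ as we wish, such that $h(r\cB)$ contains all the $E_i$ for some $r<1$. Let $s$ be a section over an open set containing $O\cup h(r\cB)$. By the choice of the $E_i$, there is a section near $Y$ which agrees with $s$ at $x_0$. Since $bE\subset Y$, property (S2) gives a section over $X_k$ with the same value at $x_0$. So $h$ satisfies (B), and the claim is proved.

Next, the surjective maps form a closed nowhere dense subset of $\mathcal E(X)$. Indeed, if there is one, we may assume that $X=\B$. The automorphisms of $\B$ form a closed subset of $\mathcal E(\B)$, and none of their dilates $x\mapsto f(rx)$, $r<1$, is surjective.

Let $\mathcal O$ be a countable basis of the topology of $X$ consisting of relatively compact coordinate balls. By Baire's theorem, a generic $f\in\mathcal E(X)$ is not surjective and belongs to $\mathcal U(O,j)$ for all $O\in\mathcal O$ and all $j$. Fix such an $f$ and put $\Omega=f(\B)$. For every $O\in\mathcal O$ with $O\not\subset\Omega$, alternative (B) holds for all $j$.

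Suppose that some $O\in\mathcal O$ is disjoint from $\Omega$. Then $Z=\Omega\cup O$ is a pseudoconvex Riemann domain over $X$. Applying (B) to the identity section we get $X_j\subset\Omega\cup O$ for all $j$, which contradicts the connectedness of $X$. Hence $\Omega$ is dense.

Finally, let $G$ be a domain with $\Omega\subsetneq G\subset X$, and let $s$ be a section over $G$. Choose $O\in\mathcal O$ with $O\subset G$ and $O\not\subset\Omega$. For large $j$ we have $O\subset X_j$, and (B) gives a section $\sigma_j$ over $X_j$ which equals $s$ on $O$. By (S1) the $\sigma_j$ define a section over $X$, and it equals $s$ on $G$. Thus every section over $G$ extends to $X$. We obtain (i) by taking for $Z$ the domain of existence of the given function, and (ii) by taking $Z=G$.
\hfill$\square$

\section{Proof of Theorem \ref{nosplit}}

We first show that when $X$ is a ball in $\C^n$, a larger domain cannot escape the conclusion by growing only across $bX$.

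\begin{lemma}\label{ball}
Let $X\subset\C^n$ be an open Euclidean ball. For a generic $f\in\mathcal E(X)$, every pseudoconvex domain $G\subset\C^n$ with $f(\B)\subsetneq G$ contains $X$.
\end{lemma}

\begin{proof}
Consider the countably many domains $O=V\cap X$, where $V$ is an open ball with rational centre and radius which meets $bX$. By Section 4, a generic $f$ satisfies Theorem \ref{main} and lies in $\mathcal U(O,j)$ for all these $O$ and all $j$. Alternative (A) is impossible, since $O$ is not relatively compact in $X$. If $O\subset f(\B)$, then (B) applied to the identity section of $Z=f(\B)$ would give $f(\B)=X$. So $f(\B)$ contains none of these sets.

It follows that $G\cap X\neq f(\B)$. This is clear if $G\subset X$. Otherwise $G$ meets $bX$, and so $G\cap X$ contains one of the sets $O$. Now $G\cap X$ is pseudoconvex, and it is connected because $f(\B)$ is dense in it. By Theorem \ref{main} it equals $X$.
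\end{proof}

Let $\mathcal K\subset\mathcal S$ be compact. There are $\rho>0$ and $0<r<1/2$ such that
\begin{equation}\label{koebe}
g(r\cB)\subset\rho\cB\subset g(\tfrac12\B)\quad\text{for all }g\in\mathcal K.
\end{equation}
Wold \cite{Wold} constructed an injective entire map of $\C^2$ whose image is not Runge. Taking its product with the identity, we obtain $\Psi\in\mathcal I(\C^n)$, a number $R>0$, and a point $q\notin\Psi(\C^n)$ in the polynomial hull of $\Psi(R\cB)$. Put $f_0(x)=\Psi(2Rx/r)$, and let $X$ be a ball containing $f_0(\cB)$. Then $q\in X$. Choose $f\in\mathcal E(X)$ as in Lemma \ref{ball}, so close to $f_0$ that
\begin{equation}\label{hull}
\Psi(R\cB)=f_0(\tfrac r2\cB)\subset f(r\cB)\qquad\text{and}\qquad q\notin f(\tfrac12\cB).
\end{equation}
Let $A$ be the affine map for which $A\circ f\in\mathcal S$. The map $A\circ f$ is bounded, and we claim that it does not belong to $\mathcal I(\C^n)\circ\mathcal K$.

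If it does, then $f=\psi\circ g$ with $\psi\in\mathcal I(\C^n)$ and $g\in\mathcal K$. The domain $\psi(\C^n)$ is pseudoconvex and strictly contains $f(\B)$, so it contains $X$. Hence $\psi^{-1}$ is a locally uniform limit of polynomial maps on $X$. Since $q$ lies in the polynomial hull of $f(r\cB)$,
$$
|\psi^{-1}(q)|\leq\max_{f(r\cB)}|\psi^{-1}|=\max_{r\cB}|g|\leq\rho.
$$
By \eqref{koebe} we get $q\in\psi(g(\frac12\B))=f(\frac12\B)$, contrary to \eqref{hull}.
\hfill$\square$

\medskip

The failure of the Runge property is essential in this argument.

\begin{prop}\label{runge}
There is a compact set $\mathcal K\subset\mathcal S$ such that every bounded $f\in\mathcal S$ with Runge image belongs to $\mathrm{Aut}(\C^n)\circ\mathcal K$.
\end{prop}

\begin{proof}
By the Anders\'en--Lempert theorem \cite{AL}, a map $f\in\mathcal S$ has Runge image if and only if it is a limit of automorphisms of $\C^n$, which we may take to be normalized. So the set $\mathcal R_j$ of such maps with $|f|\leq j$ is compact, by the theorems of Montel and Hurwitz. If $A_k\to f$, then $A_k^{-1}\circ f\to\id$ on $\B$. By compactness there is a finite set $\mathcal A_j$ of normalized automorphisms such that for each $f\in\mathcal R_j$ some $A\in\mathcal A_j$ satisfies
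$$
|A^{-1}\circ f-\id|\leq1/j\quad\text{on }(1-1/j)\cB.
$$
Let $\mathcal K_j$ be the compact set of all maps $A^{-1}\circ f$, with $A\in\mathcal A_j$ and $f\in\mathcal R_j$, which satisfy this inequality. The sets $\mathcal K_j$ converge to the identity, so $\mathcal K=\{\id\}\cup\bigcup_j\mathcal K_j$ is compact.
\end{proof}

\end{document}
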